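\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{The optimal trade-off between censorship resistance and duplication with multiple concurrent proposers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Censorship resistance and duplication in MCP TFMs}
\institute{}
\maketitle

\begin{abstract}
We determine how much blockspace a transaction fee mechanism (TFM) with $n$ multiple concurrent proposers (MCP) must give up in order to resist bribery.
The censor is a player in the inclusion game and may secretly fund any contract with the proposers, including contracts with deposits and side bets.
Let $w$ bound what a proposer earns per copy of a transaction.
For transactions that are included whole, we prove that under every fee rule and every routing, a transaction with $\ell$ expected copies fails with probability at least $e^{-\ell}-o(1)$ against a censor whose value is large compared with $w$.
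Paying proposers through independent private lotteries matches this bound against censors with value up to $nw/\ell$.
Consequently, the best welfare that can be secured in a large congested market equals the limit welfare that Milionis and Babel found for the pay-once mechanism, which can be as low as a $1-1/e$ fraction of the optimum.
We then show that the same lotteries, applied to erasure-coded shares, remove this loss.
With blockspace overhead $\varepsilon$ and failure probability $\varphi\le\varepsilon$, the cost of censorship is $\Omega(\varepsilon^3nw/\ln(1/\varphi))$, and for large $n$ this order cannot be improved.
This gives a TFM with a nearly efficient exact equilibrium in which a censor with value linear in $n$ stays out.
The impossibility results rest on one structural theorem: a cheap contract reduces any pattern of inclusions to an independent thinning.
\end{abstract}

\section{Introduction}

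A blockchain with multiple concurrent proposers (MCP) lets $n$ parties contribute to each block, so that no one of them can keep a transaction out.
The protection comes from redundancy, and redundancy uses blockspace.
The transaction fee mechanism (TFM) governs both.

Milionis and Babel~\cite{MB} characterize Bayesian equilibria of the main MCP TFMs when there is no censor.
In congested markets, pay-per-inclusion (PPI) is efficient and posts each served transaction once, while pay-once duplicates and is inefficient.
They argue that a realistic analysis of censorship must place the censor inside the inclusion game, and they leave that analysis open.
Saraf et al.~\cite{SKWE} ask which TFM best balances censorship resistance and throughput, and compare three fee rules against a public uniform bribe.

This paper places the censor inside the game and finds the optimal balance, letting both the mechanism and the bribery contract vary.

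\subsection{Our contributions}

\begin{enumerate}
\item For transactions included whole, we find the asymptotically optimal failure probability for each number of copies. In a congested market, no such mechanism is both efficient and censorship resistant.
\item We give a mechanism, based on private lotteries over coded shares, that is both. We prove that its blockspace overhead is optimal up to a constant factor.
\item We derive the optimal market welfare in both cases. The constructions are exact equilibria of finite games with endogenous user choices.
\end{enumerate}

\paragraph{Model of the censor.}
The censor posts a contract, proposers send it messages, and the censor privately decides whether to fund it.
The contract can dictate the blocks of those who sign, pay them, and fine them.
It sees messages and blocks, but it cannot verify a proposer's private information about its own payoff.
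We call a game \emph{$(C,\varphi)$-resistant} if, under every contract, the target transaction fails with probability at most
\[
 \varphi+\frac{\text{the censor's expected spending}}{C}.
\]
Thus $C$ is the cost of censorship and $\varphi$ is the residual risk.

\paragraph{Our techniques.}
A censor would like to pay only those proposers who were going to include the target.
The others would like to collect the bribe as well.
The censor can separate the two groups by offering bets on what the remaining proposers report.
We choose these bets by maximizing a concave function over menus.
The optimality condition says that the inclusions that survive are distributed almost as if each had been kept by an independent coin flip.
Correlation in the routing therefore gives little protection, and the impossibility results reduce to estimates for sums of independent variables.
Conversely, if rewards really are assigned by independent coin flips, then no bet separates the groups, and the censor must pay everyone.

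\subsection{Our results}

Let $\ell$ be the expected number of copies of the target, which we call its \emph{load}.
Let $w$ bound what a proposer loses by dropping one copy.
Paying $w$ to every proposer always censors, so a cost of order $nw$ is the most one can hope for.

\subsubsection{Whole transactions}
We begin with an example.
Let $n=100$, and send the target to three uniformly random proposers, as in the routing model of~\cite{MB}.
The censor offers this contract: omit the target, receive $w$ if exactly two other proposers report holding it, and pay $w$ otherwise.
Only the three holders gain from the bet, so the censor succeeds with certainty at cost $3w$.

Now show the target to everyone, but privately promise each proposer the reward $w$ with probability $3\%$, independently.
The load is still three, and the target fails with probability $4.8\%$.
No censor with value below $33w$ can profit from any contract.

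Theorem~\ref{thm:whole} shows that this failure probability is the price of the protection.
Every $(C,\varphi)$-resistant game satisfies
\[
 \varphi\ \ge\ e^{-\ell}-(1+3\ell)\sqrt{w/C},
\]
and the lottery achieves $\varphi\le e^{-\ell}$ with $C=nw/\ell$.
So for fixed $\ell$, the optimal failure probability is $e^{-\ell}+o(1)$ throughout the range $w\ll C\le nw/\ell$.
Consider any mechanism that reliably posts one copy, such as PPI.
A censor can block it with probability close to $1/e$ or more, at a cost of $O(w)$ that does not grow with $n$.

\subsubsection{Coded transactions}
Suppose instead that the target is encoded into shares, any $k$ of which reconstruct it.
We run the lottery on the shares.
The number of published shares now concentrates, so a load of $1+\varepsilon$ suffices.
Theorem~\ref{thm:coded} shows that, for $\varphi\le\varepsilon$ and large $n$, the largest achievable cost of censorship at this load is
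\[
 C=\Theta\!\left(\frac{\varepsilon^3\,nw}{\ln(1/\varphi)}\right).
\]
Both ingredients are needed.
Without coding, the bound $e^{-\ell}$ applies.
Without private information, the censor pays the known holders and spends at most $w\ell$.

\subsubsection{Markets}
Let values have distribution $F$, and let total capacity be a fraction $\beta<1$ of the number of users.
With whole transactions, the best welfare per user that can be secured against censors with value $1\ll C\ll n$ tends to
\[
 \E(V-T)_+,\qquad\text{where}\quad \E\log_+(V/T)=\beta .
\]
This is the welfare of pay-once in the many-proposer limit of~\cite[Corollary~3.3(ii)]{MB}, with no base fee.
The loss that Milionis and Babel found for pay-once is therefore the smallest loss that censorship resistance permits.
For uniform values on $[0,1]$ and $\beta=0.8$, it lowers welfare from $0.48$ to about $0.318$.
With coded transactions, the optimal loss against censors with value $\alpha n$ is $\Theta((\alpha\ln(1/\alpha))^{1/3})$, which vanishes with $\alpha$ (Theorem~\ref{thm:market}).

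\paragraph{Scope.}
The impossibility results use secret funding and bounded deposits, and they let the censor select the equilibrium of its contract.
They need not hold against a censor who can only announce a uniform bribe.
The constructions treat the lottery as an ideal primitive: users cannot redraw it, and proposers cannot prove its outcome to third parties.
We do not give a cryptographic implementation.
We also ignore per-share headers, and we assume that carrying an unpaid share in spare capacity is free (see Remark~\ref{rem:cost}).
Finally, $C$ refers to the censor's total spending, since one payment may affect several targets.

\subsection{Related work}

Fox, Pai and Resnick~\cite{FPR} define censorship resistance as a bribery cost.
Their conditional tips make this cost linear in $n$, in an equilibrium where all $n$ proposers include the transaction.
Stouka, Ma and Thiery~\cite{SMT} design fee rules for inclusion lists under bribery.
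Saraf et al.~\cite{SKWE} take tips as exogenous.
In their simulations, the cost of censorship grows linearly in $n$ while throughput levels off near that of uncoordinated sampling.
Theorem~\ref{thm:whole} shows that, against general contracts, no fee rule for whole transactions escapes such a plateau.
Theorem~\ref{thm:coded} shows how coding does.
Garimidi, Heimbach and Roughgarden~\cite{GHR} study multi-proposer welfare without a censor, and Elsheimy et al.~\cite{EKWPZ} study censorship and throughput with Byzantine proposers.

Sending coded shares to concurrent proposers is the idea of Sedna~\cite{Sedna}, which is analyzed against a bounded number of censoring proposers.
Marsh and Ranchal-Pedrosa~\cite{MR} add rewards that discourage a cartel from withholding shares.
Here every proposer can be bribed, and in that setting coding alone is not enough.

The idea that random private rewards obstruct bribery appears in the work of Ortner and Chassang~\cite{OC} on corrupt monitors, and in work on decoy ballots~\cite{PTX}.
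Gersbach, Mamageishvili and Tejada~\cite{GMT} give screening attacks on decoy ballots.
Our rent calculation is Myerson's~\cite{Myerson}, and its growth with $n$ is the effect studied by Mailath and Postlewaite~\cite{MP}.
Side bets on correlated types are due to Cr\'emer and McLean~\cite{CM}.
Neeman~\cite{Neeman} and Farinha Luz~\cite{FL} study the rents that survive such bets.
Our thinning theorem adds a quantitative description of what survives, with no assumption on beliefs and with bets whose size does not depend on $n$.
It parallels Mecke's characterization of Cox processes by thinning~\cite{Mecke}.

\section{Model}
\label{sec:model}

\paragraph{Preliminaries.}
Fix a target transaction and $n\ge2$ proposers.
An \emph{inclusion game} has a random state $\omega$ with finite support, which records users' messages, the routing and all other randomness.
Its distribution is conditional on what the censor knows.
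Proposer $j$ observes a type $\theta_j=\theta_j(\omega)$, and types may be correlated in any way.
Each type has a finite set of feasible blocks and a feasible \emph{default block} $\sigma_j(\theta_j)$, which it publishes when it is not bribed.
A mixed strategy is represented by adding its outcome to the type.
Proposer $j$ has payoff $u_j(\omega,B_1,\dots,B_n)$ plus any transfer it receives.
Our impossibility results hold for arbitrary defaults, so they cover every equilibrium.

A block $B$ carries an amount $x(B)\in[0,1]$ of the target's data, in units of the target's size.
The target \emph{fails} if it is not confirmed, and it must fail whenever $\sum_jx(B_j)<1$.
Write $X_j=x(\sigma_j(\theta_j))$.
The \emph{load} is $\ell=\E\sum_jX_j$.
Transactions are \emph{whole} if $x$ takes only the values $0$ and $1$.

\paragraph{Payments and proposer revenue.}
Deleting the target's data from a feasible block $B$ leaves a feasible block $B^-$.
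The game has \emph{stake} $w>0$ if, for all $j$, $\omega$, $B$ and $B_{-j}$,
\begin{equation}\label{eq:stake}
 u_j(\omega,B,B_{-j})-u_j(\omega,B^-,B_{-j})\le w\,x(B).
\end{equation}
This is our only assumption on the fee rule.
For all the rules of~\cite{MB,SKWE}, the target's bid is a valid stake.
For the conditional tips of~\cite{FPR}, the larger tip is a valid stake.
For coded transactions, \eqref{eq:stake} caps the reward per unit of data.

\paragraph{Contracts and equilibria.}
A \emph{contract} gives each proposer a finite set of messages, at least one of which is \emph{non-binding}.
Each other message is \emph{binding} and lists one or more blocks, which must be feasible for the sender.
Proposers send messages simultaneously, and the censor privately decides whether to fund the contract.
If it does not, everyone publishes the default and no money moves.

If it does, a randomized rule maps the messages to a block for each bound proposer, taken from that proposer's list.
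The unbound proposers publish their defaults.
Each bound proposer receives a transfer, possibly negative, that depends on the messages, the contract's randomness and the published blocks.

An \emph{attack} is a contract together with a Bayesian Nash equilibrium of the message game conditional on funding.
Its \emph{cost} is the expected sum of the transfers.
The contract with no binding messages gives the \emph{null attack}.

\paragraph{Outcomes.}
An inclusion game is \emph{$(C,\varphi)$-resistant} if every attack satisfies
\[
 \Pr[\text{the target fails}]\le\varphi+\mathrm{cost}/C .
\]
Equivalently, a censor who values failure at $C$ can earn at most $C\varphi$.
Suppose $\varphi$ is the failure probability under the null attack.
Then resistance says that not funding is a best response for this censor, whatever the contract.
In that case an equilibrium of the game without a censor remains an equilibrium when the censor is added.

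\section{Thinning and tickets}

\subsection{What a cheap contract leaves behind}

\begin{theorem}[Thinning]\label{thm:thinning}
Consider an inclusion game with stake $w$ and load $\ell$.
Let $\gamma\ge1$, $D>0$ and $\eta=w\ell/D$.
There are an attack and random variables $X'_j\in\{0,X_j\}$ with the following properties.
\begin{enumerate}
\item[(i)] The attack costs at most $\gamma w\ell$, and every transfer lies in $[-D,D]$.
\item[(ii)] Proposer $j$ publishes at most $X'_j$ of the target's data.
\item[(iii)] The law of $(X'_j)_j$ is within total variation distance $\eta$ of the law of a vector $(\xi_jZ_j)_j$.
Here the $\xi_j$ are i.i.d.\ Bernoulli$(1/\gamma)$ and independent of $Z$, each $Z_j$ is zero or a possible value of $X_j$, and $\E\sum_j\xi_jZ_j\le\ell+\eta$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:thinning}.
None of the bounds depends on $n$ or on the number of types.

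\subsection{The ticket mechanism}

There are $m$ users, and each proposer has capacity $c$.
The \emph{ticket mechanism} has an integer parameter $k\ge1$, a price $p>0$, and a finite menu $\mathcal L\ni0$ of loads whose maximum $\bar\ell$ satisfies $0<k\bar\ell<n$.
\begin{enumerate}
\item Each transaction is encoded into $n$ shares of size $1/k$, for example by a Reed--Solomon code. Proposer $j$ receives share $j$. The transaction is confirmed exactly when at least $k$ shares are published. For $k=1$, the shares are whole copies.
\item Each user $i$ publicly chooses a load $\ell_i\in\mathcal L$.
\item Nature privately gives proposer $j$ a \emph{ticket} for transaction $i$ with probability $k\ell_i/n$, independently over all pairs $(i,j)$. If a proposer gets more than $kc$ tickets, its whole set is redrawn until it fits.
\item Each proposer publishes any set of at most $kc$ of its shares. For each published share for which it holds a ticket, the user privately pays it $p/k$.
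\end{enumerate}
A proposer's type consists of the public loads and its own tickets.
Its default is to publish exactly its ticketed shares, which is optimal whatever the others do.
The stake is $p$.
The mechanism is thus PPI with a posted price, in which independent hidden coins decide who is paid.

\begin{theorem}[Tickets]\label{thm:tickets}
Fix a target in the ticket mechanism, and any distribution of users' choices.
Let $N$ be the number of tickets for the target.
In any attack, let $\Delta$ be the number of ticket holders who omit their share of the target.
Then
\[
 \mathrm{cost}\ \ge\ \frac{np}{k^2\bar\ell}\,\E\Delta .
\]
Hence, for every integer $d\ge1$, the game is $\bigl(dnp/(k^2\bar\ell),\ \Pr[N\le k+d-2]\bigr)$-resistant.
\end{theorem}

The proof is in Appendix~\ref{app:tickets}.
Since defaults are optimal whatever the others do, the bound also holds if funding is announced.
For $d=1$, the residual risk is the failure probability without a censor.

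\section{Load and the cost of censorship}

\subsection{Whole transactions}

\begin{theorem}[Optimal failure probability]\label{thm:whole}
\begin{enumerate}
\item[(i)] Consider an inclusion game with whole transactions, stake $w$ and load $\ell$.
For every $\gamma>1$, some attack with cost at most $\gamma w\ell$ and transfers in $[-\gamma w,\gamma w]$ makes the target fail with probability at least $e^{-\ell}-(1+\ell)/(\gamma-1)$.
If the game is $(C,\varphi)$-resistant, then
\[
 \varphi\ge e^{-\ell}-(1+3\ell)\sqrt{w/C}.
\]
\item[(ii)] For $0<\ell<n$, a ticket mechanism with whole transactions, stake $w$ and load $\ell$ is $\bigl(nw/\ell,\,(1-\ell/n)^n\bigr)$-resistant.
\end{enumerate}
\end{theorem}

\subsection{Coded transactions}

\begin{theorem}[Optimal overhead]\label{thm:coded}
There are absolute constants $\varepsilon_0>0$ and $A$ such that the following hold whenever $0<\varphi\le\varepsilon\le\varepsilon_0$.
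\begin{enumerate}
\item[(i)] Every $(C,\varphi)$-resistant inclusion game with stake $w$ and load at most $1+\varepsilon$ has
\[
 C\le Aw\left(\frac1\varphi+\frac{\varepsilon^3n}{\ln(1/\varphi)}\right).
\]
\item[(ii)] If $n\ge35\varepsilon^{-2}\ln(1/\varphi)$, a ticket mechanism with stake $w$ and load $1+\varepsilon$ is $(C,\varphi)$-resistant with
\[
 C=\frac{\varepsilon^3nw}{68\ln(1/\varphi)} .
\]
\end{enumerate}
The two bounds agree up to a constant factor once $n\ge\varepsilon^{-3}\varphi^{-1}\ln(1/\varphi)$.
\end{theorem}

The exponent has a short explanation.
By thinning, the shares fluctuate independently, so they must have size about $\varepsilon^2$ for the total to stay within $\varepsilon$ of its mean.
The censor can then offer $w\varepsilon^2$ to about $\varepsilon n$ random proposers and remove the entire margin.
Both theorems are proved in Appendix~\ref{app:load}.

\section{Congested blockspace}

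Let the $m$ users have i.i.d.\ values from an atomless distribution $F$ on $[0,\bar v]$.
A user's utility is its value if confirmed, minus its payments.
Fix $\beta\in(0,1)$ and let $c=\beta m/n$.
Choose $v^\star>0$ with $\Pr[V>v^\star]=\beta$.
The first-best welfare per user in a large market is $\OPT=\E[V\one\{V>v^\star\}]$.
Write $\log_+y=\ln\max\{1,y\}$, and let $T>0$ solve $\E\log_+(V/T)=\beta$.

A \emph{market} is a mechanism with finitely many messages and signals, together with strategies for users and proposers.
Blocks must respect capacity, and every transaction must have stake at most $\bar v$.
Conditioning on $V_i=v$ gives an inclusion game for target $i$, with some load $\ell_i(v)$.
The market's \emph{secure welfare at level $C$} is the supremum of
\[
 \frac1m\sum_i\E\bigl[V_i\,(1-\varphi_i(V_i))\bigr]
\]
over measurable functions $\varphi_i$ such that each of these games is $(C,\varphi_i(v))$-resistant.
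Below, ``for large $n$ and $m$'' means for all large $n$, and then for all $m$ large enough given $n$.

\begin{theorem}[Optimal welfare]\label{thm:market}
\begin{enumerate}
\item[(i)] Every market with whole transactions has secure welfare at level $C$ at most
\[
 \E(V-T)_++\bar v(1+3\beta)\sqrt{\bar v/C}.
\]
For every $\delta>0$ there is $\alpha>0$ such that, for large $n$ and $m$, a ticket mechanism with $k=1$ has an equilibrium with secure welfare at level $\alpha n$ at least $\E(V-T)_+-\delta$.
\item[(ii)] Put $\Lambda(\alpha)=(\alpha\ln(1/\alpha))^{1/3}$.
There are constants $a,b>0$, depending only on $F$, $\bar v$ and $\beta$, such that the following holds for all small $\alpha$ and for large $n$ and $m$.
Every market has secure welfare at level $\alpha n$ at most $\OPT-a\Lambda(\alpha)$.
A ticket mechanism has an equilibrium with secure welfare at that level at least $\OPT-b\Lambda(\alpha)$.
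\item[(iii)] For every $\delta>0$ there is $\alpha>0$ such that, for large $n$ and $m$, a ticket mechanism has an equilibrium with welfare at least $\OPT-\delta$ in which no censor with value at most $\alpha n$ gains from any attack on any target.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:market}.
It also shows that $\E(V-T)_+$ is the maximum of $\E[V(1-e^{-\ell(V)})]$ subject to $\E\ell(V)\le\beta$.
This maximum is at least $(1-1/e)\OPT$, by taking $\ell(v)=\one\{v>v^\star\}$.
It is at most $\bar v(1-e^{-\beta})$, by Jensen's inequality.
So its ratio to $\OPT$ approaches $1-1/e$ when values concentrate near $\bar v$ and $\beta\to1$.

\appendix

\section{Side bets and the thinning theorem}
\label{app:thinning}

A \emph{bet} for proposer $j$ is a real function $t(\theta_{-j})$ of the other proposers' types.
A \emph{menu} is a finite set $M_j$ of bets that contains the zero bet.
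Its \emph{value} to type $\theta_j$ is
\[
 R_j(\theta_j)=\max_{t\in M_j}\E[t\mid\theta_j]\ge0 .
\]

\begin{lemma}[Buy-out]\label{lem:buyout}
For any menus $M_1,\dots,M_n$, there is an attack with cost at most $\sum_j\E R_j$ in which proposer $j$ publishes at most $X_j\one\{R_j<wX_j\}$ of the target's data.
Every transfer is the payout of a bet on a menu.
\end{lemma}

\begin{proof}
Every message contains a report of the sender's type.
A binding message also names one bet from the sender's menu and one feasible block with no target data.
A bound proposer publishes that block, and its bet is settled on the others' reports.

Restrict the message game so that reports are truthful and types with $R_j\ge wX_j$ send binding messages.
The restricted game is finite, so it has an equilibrium.
We check that neither restriction prevents a profitable deviation.
A proposer's report affects only the transfers of the others, so lying gains nothing.
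A proposer's message does not affect the others' blocks.
So by \eqref{eq:stake}, signing with the block $\sigma_j(\theta_j)^-$ and the best bet earns at least $R_j-wX_j$ more than not signing.

Reports are truthful, so the expected transfer to type $\theta_j$ is at most $R_j(\theta_j)$.
Types with $R_j\ge wX_j$ publish no target data, and the others publish at most $X_j$.
\qed
\end{proof}

Let $\mathcal X_j$ be the finite set of positive values taken by $X_j$.

\begin{lemma}[One proposer]\label{lem:one}
Let $\gamma\ge1$ and $D>0$.
Proposer $j$ has a menu of bets bounded by $D$ in absolute value, with value $R_j$, and there are functions $g_{j,x}(\theta_j)\ge0$, $x\in\mathcal X_j$, with $\sum_xg_{j,x}\le1$, such that $\E R_j\le\gamma w\E X_j$ and
\begin{equation}\label{eq:one}
 \sum_{x\in\mathcal X_j}\E\Bigl|\,\E\bigl[\one\{X'_j=x\}-g_{j,x}/\gamma\ \big|\ \theta_{-j}\bigr]\Bigr|\le\frac{w\E X_j}{D},
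\end{equation}
where $X'_j=X_j\one\{R_j<wX_j\}$.
\end{lemma}

\begin{proof}
Drop the index $j$ from $X$, $X'$, $R$ and $g$.
Let $\mathcal R$ be the set of value functions of menus whose bets are bounded by $D$.
One bet per type suffices to realize any of them, so $\mathcal R$ is compact.
It is also convex: if menus $M,M'$ have values $R,R'$, then the menu $\{\lambda t+(1-\lambda)t':t\in M,\,t'\in M'\}$ has value $\lambda R+(1-\lambda)R'$.

\emph{Choice of menu.}
Let $R\in\mathcal R$ maximize
\[
 \Phi(R)=\E\bigl[\gamma\min\{R,wX\}-R\bigr].
\]
Since $\Phi(R)\ge\Phi(0)=0$, we have $\E R\le\gamma w\E X$.

Let $H=\{R<wX\}$, the set of types that are not bought out.
Take any $W\in\mathcal R$ and put $R_\lambda=(1-\lambda)R+\lambda W$.
For all small $\lambda>0$ and every type,
\[
 \min\{R_\lambda,wX\}\ge\min\{R,wX\}+\lambda\one_HW-\lambda wX .
\]
On $H$ this holds because $R_\lambda<wX$ and $R<wX$.
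Off $H$ it holds because $R_\lambda\ge(1-\lambda)wX$.
Since $\Phi(R_\lambda)\le\Phi(R)$ and $\E R\ge0$, we obtain
\begin{equation}\label{eq:foc}
 \gamma\E[\one_HW]-\E W\le\gamma w\E X\qquad\text{for all }W\in\mathcal R .
\end{equation}

\emph{Minimax.}
Take bets $t_x$, $x\in\mathcal X_j$, bounded by $D$.
Let $W$ be the value of the menu consisting of these bets and the zero bet.
The events $\{X'=x\}$ partition $H$, so
\[
 \E[\one_HW]\ge\sum_x\E[\one\{X'=x\}\,t_x].
\]
Also $\E W=\max_g\sum_x\E[g_xt_x]$, where $g$ ranges over families as in the statement.
Thus \eqref{eq:foc} gives
\[
 \max_t\min_g\ \sum_x\E\bigl[(\gamma\one\{X'=x\}-g_x)\,t_x\bigr]\le\gamma w\E X .
\]
The expression is affine in each of $t$ and $g$, and both range over polytopes.
By the minimax theorem, a single $g$ satisfies the bound for all $t$.
For this $g$, let $t_x(\theta_{-j})$ be $D$ times the sign of $\E[\gamma\one\{X'=x\}-g_x\mid\theta_{-j}]$.
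Dividing by $\gamma D$ gives \eqref{eq:one}.
\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:thinning}.}
Apply Lemma~\ref{lem:buyout} to the menus of Lemma~\ref{lem:one}.
This gives (i) and (ii).

Given the types, draw $Z_1,\dots,Z_n$ independently, with $Z_j=x$ with probability $g_{j,x}(\theta_j)$ and $Z_j=0$ otherwise.
Draw the $\xi_j$ independently of everything else.
Let $\psi$ be any function on $\mathbb R^n$ with values in $[0,1]$.
In $\E\psi(X'_1,\dots,X'_n)$, replace $X'_j$ by $\xi_jZ_j$, one coordinate at a time.

At step $j$, every other coordinate is a function of its owner's type and of independent randomness.
Let $\Psi(x,\theta_{-j})\in[0,1]$ be the expectation of $\psi$ over that randomness when coordinate $j$ equals $x$.
The step changes the expectation by
\[
 \sum_{x\in\mathcal X_j}\E\Bigl[\bigl(g_{j,x}/\gamma-\one\{X'_j=x\}\bigr)\bigl(\Psi(x,\theta_{-j})-\Psi(0,\theta_{-j})\bigr)\Bigr].
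\]
By \eqref{eq:one}, this is at most $w\E X_j/D$ in absolute value.
Summing over $j$ bounds the total variation distance by $\eta$.
Finally, every $x\in\mathcal X_j$ is at most $1$, so \eqref{eq:one} also gives $\E[\xi_jZ_j]\le\E X'_j+w\E X_j/D$.
Summing over $j$ completes (iii).
\qed

\section{Rents in the ticket mechanism}
\label{app:tickets}

\paragraph{Proof of Theorem~\ref{thm:tickets}.}
Let $i$ be the target and fix an attack.
Condition on the public loads, and put $q=k\ell_i/n$ and $\tau=p/k$.
The proposers' ticket sets are now independent.

Fix a proposer, and let $P(I)$ be the probability that its ticket set is $I$.
For each $I$ in the support, let $U(I)$ be its expected payoff in the attack, and let $y(I)$ be the probability that it omits its share of the target.
Define its rent as $r(I)=U(I)-\tau|I|$.
A non-binding message earns $\tau|I|$, so $r(I)\ge0$.
Its expected fee revenue is at most $\tau|I|-\tau y(I)\one\{i\in I\}$.
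Therefore
\begin{equation}\label{eq:transfer}
 \E[\text{transfer}\mid I]\ge r(I)+\tau y(I)\one\{i\in I\}.
\end{equation}
This is nonnegative, which settles the case $q=0$.
Assume $q>0$.

Let $i\in I$ and $I'=I\setminus\{i\}$.
Type $I'$ can copy the message distribution of type $I$, because both have the same feasible blocks.
Both also face the same distribution of the other proposers' types.
After a binding message, the two types therefore get the same distribution of block and transfer.
Their revenues differ by $\tau$ exactly when the block contains the target's share.
After a non-binding message, type $I$ publishes that share, and the revenues again differ by $\tau$.
Hence $U(I')\ge U(I)-\tau(1-y(I))$, that is,
\begin{equation}\label{eq:rent}
 r(I')\ge r(I)+\tau y(I)\ge\tau y(I).
\end{equation}

Redrawing only conditions on the size of the ticket set being small enough, so $P(I')=P(I)(1-q)/q$.
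By \eqref{eq:transfer} and \eqref{eq:rent}, the expected transfer to this proposer is at least
\[
 \tau\sum_{I\ni i}\bigl(P(I)+P(I\setminus\{i\})\bigr)y(I)=\frac\tau q\sum_{I\ni i}P(I)\,y(I).
\]
The last sum is the probability that the proposer holds a ticket for the target and omits the share.
Sum over proposers, use $\tau/q\ge np/(k^2\bar\ell)$, and average over the public loads.
This proves the bound on the cost.

If the target fails, then $N-\Delta\le k-1$.
So either $N\le k+d-2$ or $\Delta\ge d$.
Markov's inequality gives $\Pr[\text{fail}]\le\Pr[N\le k+d-2]+\E\Delta/d$, which is the claimed resistance.
\qed

\begin{remark}[Costly unpaid shares]\label{rem:cost}
Suppose that publishing a share without a ticket costs the proposer $\zeta$.
Then \eqref{eq:transfer} is unchanged and \eqref{eq:rent} weakens by at most $\zeta$.
The bound on the cost weakens by at most $n\zeta$.
\end{remark}

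\section{Optimal failure probability and overhead}
\label{app:load}

\subsection{Whole transactions}

\paragraph{Proof of Theorem~\ref{thm:whole}.}
For (i), apply Theorem~\ref{thm:thinning} with $D=\gamma w$, so that $\eta=\ell/\gamma$.
Here $Z\in\{0,1\}^n$ and $\E\sum_jZ_j\le\gamma(\ell+\eta)=\ell(\gamma+1)$.
The target fails whenever $X'=0$.
By Jensen's inequality and $\ln(1-1/\gamma)\ge-1/(\gamma-1)$,
\[
 \Pr[X'=0]\ge\E\bigl[(1-1/\gamma)^{\sum_jZ_j}\bigr]-\frac\ell\gamma
 \ge e^{-\ell}e^{-2\ell/(\gamma-1)}-\frac\ell\gamma
 \ge e^{-\ell}-\frac{1+\ell}{\gamma-1}.
\]
The last step uses $e^{-y}\ge1-y$ and $2\ell e^{-\ell}\le1$.

Put $z=\sqrt{w/C}$.
The bound on $\varphi$ is trivial if $z\ge1$.
Otherwise take $\gamma=1+1/z$.
Resistance gives
\[
 \varphi\ge e^{-\ell}-(1+\ell)z-\gamma\ell z^2\ge e^{-\ell}-(1+3\ell)z .
\]

For (ii), take one user with load $\ell=\bar\ell$, and set $c=1$, $k=1$ and $p=w$.
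There are no redraws, so $N\sim\Bin(n,\ell/n)$.
Apply Theorem~\ref{thm:tickets} with $d=1$.
\qed

\subsection{Coded transactions}

\paragraph{Proof of Theorem~\ref{thm:coded}(ii).}
Take one user with load $\bar\ell=1+\varepsilon$, and set $c=1$, $p=w$ and
\begin{equation}\label{eq:kd}
 k=\lceil16\varepsilon^{-2}\ln(1/\varphi)\rceil,\qquad d=\lceil\varepsilon k/2\rceil .
\end{equation}
Then $k\le17\varepsilon^{-2}\ln(1/\varphi)$, so $k\bar\ell<n$.
The count $N$ is binomial with mean $k(1+\varepsilon)$, and $k+d-2$ lies at least $\varepsilon k/2$ below this mean.
The Chernoff bound gives
\[
 \Pr[N\le k+d-2]\le\exp\!\left(-\frac{\varepsilon^2k}{8(1+\varepsilon)}\right)\le\varphi .
\]
Finally, $dnw/(k^2\bar\ell)\ge\varepsilon nw/(4k)\ge\varepsilon^3nw/(68\ln(1/\varphi))$.
Theorem~\ref{thm:tickets} gives the claim.
\qed

\medskip
For the converse we use a theorem of Montgomery-Smith~\cite{MS}.
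For a real vector $z\ne0$ and $t>0$, let
\[
 \mathcal K(z,t)=\inf\{\|a\|_1+t\|a'\|_2:\ a+a'=z\}.
\]
There is an absolute constant $\kappa\ge1$ such that, for independent uniform signs $r_j$,
\begin{equation}\label{eq:ms}
 \Pr\Bigl[\sum_jr_jz_j>\mathcal K(z,t)/\kappa\Bigr]\ge\kappa^{-1}e^{-\kappa t^2}.
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:coded}(i).}
Rescale so that $w=1$.
We may assume $C\ge4/\varphi$, since otherwise there is nothing to prove.
Throughout, $\varepsilon_0$ is a sufficiently small absolute constant.

\emph{Thinning.}
Apply Theorem~\ref{thm:thinning} with $\gamma=2$ and $D=2/\varphi$.
The attack costs at most $4$, and $\eta\le\varphi$.
By resistance, $\Pr[\sum_jX'_j<1]\le2\varphi$.
So $Y=\sum_j\xi_jZ_j$ satisfies
\[
 \Pr[Y<1]\le3\varphi,\qquad \E Y\le1+2\varepsilon .
\]
Write $Y=M+\frac12\sum_jr_jZ_j$, where $M=\frac12\sum_jZ_j$ and $r_j=2\xi_j-1$.
Given $Z$, the sum $Y$ is symmetric about $M$.
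Hence $\Pr[M<1]\le6\varphi$, and
\[
 \E(M-1)_+=\E M-1+\E(1-M)_+\le8\varepsilon .
\]
Call $Z$ \emph{good} if $M\le1+80\varepsilon$ and $\Pr[Y<1\mid Z]\le30\varphi$.
By Markov's inequality, applied twice, $Z$ is good with probability at least $4/5$.
A good $Z$ has $M\ge1$, because $30\varphi<1/2$.
It also has, by symmetry,
\begin{equation}\label{eq:tail}
 \Pr\Bigl[\sum_jr_jZ_j>160\varepsilon\ \Big|\ Z\Bigr]\le30\varphi .
\end{equation}

\emph{Much of the data is in small shares.}
Put $t^2=\ln(1/\varphi)/(2\kappa)$.
The right side of \eqref{eq:ms} is then $\sqrt\varphi/\kappa>30\varphi$.
Comparing with \eqref{eq:tail} shows that $\mathcal K(Z,t)<160\kappa\varepsilon$ for good $Z$.
So $Z=a+a'$ with $\|a\|_1+t\|a'\|_2\le160\kappa\varepsilon$.
Define
\[
 s=8\,(160\kappa\varepsilon/t)^2=O\bigl(\varepsilon^2/\ln(1/\varphi)\bigr).
\]
If $Z_j>s$, then either $Z_j\le2|a_j|$, or $Z_j\le2|a'_j|$ and hence $Z_j\le4(a'_j)^2/s$.
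Therefore
\[
 \sum_{j:\,Z_j>s}Z_j\le2\|a\|_1+4\|a'\|_2^2/s\le320\kappa\varepsilon+\tfrac12\le1 .
\]
Since $\sum_jZ_j=2M\ge2$, the coordinates with $Z_j\le s$ sum to at least $1$.
By symmetry, $\sum_{j:\,Z_j\le s}\xi_jZ_j\ge1/2$ with conditional probability at least $1/2$.
This event is determined by the vector $(\xi_jZ_j)_j$, so we can transfer it to $X'$ at a loss of $\eta$.
Because $X'_j\in\{0,X_j\}$, the sum $S=\sum_jX_j\one\{X_j\le s\}$ satisfies
\[
 \Pr[S\ge1/2]\ge2/5-\varphi .
\]

Let $X=\sum_jX_j$.
The null attack gives $\Pr[X<1]\le\varphi$, so $\E(X-1)_+\le2\varepsilon$ and $\Pr[X>1+20\varepsilon]\le1/10$.
The event
\[
 \mathcal E=\{S\ge1/2,\ X\le1+20\varepsilon\}
\]
thus has probability at least $3/10-\varphi$.

\emph{Buying small shares.}
For a set $J$ of proposers, apply Lemma~\ref{lem:buyout} with the constant bets $\{0,s\}$ for $j\in J$ and only the zero bet otherwise.
This attack costs at most $s|J|$.
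It leaves at most $X-S_J$ of the target's data, where $S_J=\sum_{j\in J}X_j\one\{X_j\le s\}$.

Draw $J$ by including each proposer independently with probability $f=100\varepsilon$.
Given the state, $S_J$ has mean $fS$ and variance at most $fsS$.
On $\mathcal E$, Chebyshev's inequality gives
\[
 \Pr_J[S_J\le fS/2]\le\frac{4s}{fS}\le\frac{8s}{f}\le\frac1{10}.
\]
On $\mathcal E$ we also have $fS/2\ge25\varepsilon$, so $S_J>fS/2$ implies $X-S_J<1$.
Averaged over $J$, the target therefore fails with probability at least $\frac9{10}(\frac3{10}-\varphi)\ge\frac14$.
Averaging the resistance inequality over $J$ gives $\frac14\le\varphi+fns/C$.
Hence $C\le5fns=O(\varepsilon^3n/\ln(1/\varphi))$.
\qed

\section{Market equilibria and welfare}
\label{app:market}

\subsection{Users in the ticket mechanism}

Put $G(\ell)=\Pr[\Bin(n,k\ell/n)\ge k]$.
Without redraws, a user with value $v$ and load $\ell$ has utility $vG(\ell)-p\ell$.
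Let $\ell^\circ(v)$ maximize this over $\mathcal L$.
Since $G$ is strictly increasing, the maximizer is unique for all but finitely many $v$.

\begin{lemma}[Existence]\label{lem:users}
Fix $n$, $k$, $p$ and $\mathcal L$ with $\E\ell^\circ(V)<\beta$.
For all large $m$, the ticket mechanism has a symmetric Bayesian Nash equilibrium in which proposers publish their defaults.
As $m\to\infty$, for almost every $v$, a user with value $v$ eventually chooses $\ell^\circ(v)$, and its number of tickets converges in distribution to $\Bin(n,k\ell^\circ(v)/n)$.
\end{lemma}

\begin{proof}
Let $\mathcal L_\delta(v)$ be the set of loads that are within $\delta$ of optimal for $vG(\ell)-p\ell$.
By bounded convergence, we can fix $\delta>0$ with $\E\max\mathcal L_\delta(V)<\beta$.
Restrict each user to $\mathcal L_\delta(v)$.
The joint laws of value and load that have value marginal $F$ and obey this restriction form a compact convex set, and payoffs are continuous on it.
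The Kakutani--Fan--Glicksberg theorem gives a symmetric equilibrium of the restricted game.

Fix a user and any choice it makes.
In the first draw, a proposer's tickets from the other users form a sum of $m-1$ independent indicators.
Each has mean at most $k\,\E\max\mathcal L_\delta(V)/n$, which is strictly below $k\beta/n$.
The proposer has room for $\lfloor k\beta m/n\rfloor$ tickets.
By Hoeffding's inequality, the probability of any redraw tends to zero.
So the user's utility is $vG(\ell)-p\ell+o(1)$, uniformly in $v$ and $\ell$.

For large $m$, every unrestricted best response therefore lies in $\mathcal L_\delta(v)$, and the restricted equilibrium is an equilibrium.
The same estimate gives the two limits.
\qed
\end{proof}

\subsection{Whole transactions}

In every market, capacity gives
\begin{equation}\label{eq:capacity}
 \frac1m\sum_i\E\ell_i(V_i)\le\beta .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:market}(i).}
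The function $\ell\mapsto v(1-e^{-\ell})-T\ell$ is maximized over $\ell\ge0$ at $\log_+(v/T)$.
Therefore
\[
 v(1-e^{-\ell})\le(v-T)_++T\bigl(\ell-\log_+(v/T)\bigr),
\]
with equality at that maximizer.
By Theorem~\ref{thm:whole}(i),
\[
 1-\varphi_i(v)\le1-e^{-\ell_i(v)}+(1+3\ell_i(v))\sqrt{\bar v/C}.
\]
Multiply by $v$, average over users and values, and use \eqref{eq:capacity} and the definition of $T$.
This proves the upper bound.

For the construction, choose $p\in(T,\bar v)$ with $p\le T+\delta/4$.
Then $\E\log_+(V/p)<\beta$ and $\E(V-p)_+\ge\E(V-T)_+-\delta/4$.
Let $k=1$, and let $\mathcal L$ be a grid of mesh $h$ that starts at $0$ and covers $[0,\ln(\bar v/p)]$.
Choose $h$ so that $\E\log_+(V/p)+h<\beta$ and $\bar vh\le\delta/4$.

By strict concavity, the grid maximizer of $v(1-e^{-\ell})-p\ell$ is within $h$ of $\log_+(v/p)$.
As $n\to\infty$, $G(\ell)\to1-e^{-\ell}$, so $\ell^\circ(v)$ tends to this grid maximizer for almost every $v$.
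For large $n$ we thus have $\E\ell^\circ(V)<\beta$ and
\[
 \E[V\,G(\ell^\circ(V))]\ge\E(V-T)_+-3\delta/4 .
\]
Apply Lemma~\ref{lem:users}, and then Theorem~\ref{thm:tickets} with $d=1$ and $\alpha=p/\bar\ell$.
\qed

\subsection{Coded transactions}

\paragraph{Proof of Theorem~\ref{thm:market}(ii) and (iii).}
\emph{Construction.}
Fix a small $\varepsilon>0$.
Take $k$ and $d$ from \eqref{eq:kd} with $\varphi=\varepsilon$, and let $\mathcal L=\{0,1+\varepsilon\}$.
For large $n$, the Chernoff bound after \eqref{eq:kd} gives $G(1+\varepsilon)\ge1-\varepsilon$.
Choose $u>v^\star$ with $\Pr[V>u]=\beta/(1+2\varepsilon)$, and set
\[
 p=\frac{u\,G(1+\varepsilon)}{1+\varepsilon}\ge\frac{v^\star}{3}.
\]
Then $\ell^\circ(v)=(1+\varepsilon)\one\{v>u\}$ for $v\ne u$, so Lemma~\ref{lem:users} applies.

The values above $u$ are the top $1/(1+2\varepsilon)$ fraction of those above $v^\star$.
Hence $\E[V\one\{V>u\}]\ge\OPT/(1+2\varepsilon)$.
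By Theorem~\ref{thm:tickets} and the estimates after \eqref{eq:kd}, the secure welfare at level $\varepsilon^3nv^\star/(204\ln(1/\varepsilon))$ is at least
\[
 \frac{1-\varepsilon}{1+2\varepsilon}\,\OPT-o(1)\ge(1-3\varepsilon)\,\OPT
\]
for large $m$.
If $\varepsilon$ is a large constant multiple of $\Lambda(\alpha)$ and $\alpha$ is small, this level exceeds $\alpha n$.
Attack costs are nonnegative here, so resistance also holds at every lower level.
This proves the construction in (ii).

For (iii), use the same equilibrium with $3\varepsilon\OPT\le\delta$, and apply Theorem~\ref{thm:tickets} with $d=1$.
No attack is profitable for a censor with value at most $np/(k^2(1+\varepsilon))$.
We may therefore take $\alpha=v^\star/(6k^2)$.

\emph{Impossibility.}
Consider any market, and functions $\varphi_i$ as in the definition of secure welfare at level $\alpha n$.
Let $W$ be the corresponding welfare.
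The null attack and Markov's inequality give $\ell_i(v)\ge1-\varphi_i(v)$.
Define
\[
 L_i(v)=(v-v^\star)_+-v\bigl(1-\varphi_i(v)\bigr)+v^\star\ell_i(v).
\]
This is nonnegative for $v\le v^\star$.
For $v>v^\star$, it is a sum of two nonnegative terms:
\begin{equation}\label{eq:L}
 L_i(v)=(v-v^\star)\varphi_i(v)+v^\star\bigl(\ell_i(v)-1+\varphi_i(v)\bigr).
\end{equation}
Since $\OPT=\E(V-v^\star)_++v^\star\beta$, inequality \eqref{eq:capacity} gives
\[
 \OPT-W\ge\frac1m\sum_i\E L_i(V_i).
\]

Fix $v_1>v^\star$ with $\Pr[V>v_1]=\beta/2$, and suppose that $\OPT-W\le a\Lambda(\alpha)$.
Then some user $i$ and value $v>v_1$ have $L_i(v)\le2a\Lambda(\alpha)/\beta$.
By \eqref{eq:L}, both $\varphi_i(v)$ and $\ell_i(v)-1$ are at most
\[
 \varepsilon=\frac{2a\Lambda(\alpha)}{\beta\min\{v^\star,\,v_1-v^\star\}} .
\]
For small $\alpha$, Theorem~\ref{thm:coded}(i) with $\varphi=\varepsilon$ gives
\[
 \alpha n\le A\bar v\left(\frac1\varepsilon+\frac{\varepsilon^3n}{\ln(1/\varepsilon)}\right).
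\]
As $\alpha\to0$, $\ln(1/\varepsilon)$ is asymptotic to $\frac13\ln(1/\alpha)$.
So if $a$ is a small enough constant, then $A\bar v\varepsilon^3/\ln(1/\varepsilon)\le\alpha/2$ for all small $\alpha$.
The last display then fails for $n>2A\bar v/(\alpha\varepsilon)$, a contradiction.
\qed

\end{document}
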